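\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\ut}{\underline{t}}
\newcommand{\MM}{\underline{M}}
\newcommand{\oE}{\mathring{E}}
\newcommand{\wA}{\widetilde{A}(G)}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\title{Equivariant Poincar\'e series and infinitely near points\footnote{Math.
Subject Class. 14B05, 13A18, 14R20. Keywords: finite group actions,
Poincar\'e series, plane valuations, proximity.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Campillo, Delgado and Gusein-Zade stated that the equivariant Poincar\'e series
of a collection of divisorial valuations, or (with some exceptions) of curve
valuations, on the plane determines its weak equivariant topology. We give a
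short proof for divisorial valuations. For curves we show by an example that the
statement needs a correction. We prove, by reduction to the divisorial case, that
the missing data are exactly the orders of the isotropy groups of the branches.
\end{abstract}

\section{Introduction}

The Poincar\'e series of a collection of valuations goes back to \cite{CDK}. For
the branches of a reducible plane curve singularity it equals the Alexander
polynomial of the link \cite{Duke}, and so, by a theorem of Yamamoto \cite{Yam},
it determines the topology of the curve. Campillo, Delgado and Gusein-Zade gave a
simpler proof of this fact and extended it to divisorial valuations in
\cite{FAOM}.

The same authors studied the question in the presence of a finite group $G$. In
\cite{Ark} they used an invariant with values in a large Grothendieck ring. In
\cite{RMC} they introduced a coarser one, a power series $P^G(t_1,\dots,t_r)$
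over a modified Burnside ring. Theorems~1 and~2 of \cite{DM} assert that $P^G$
determines the weak equivariant topology of a collection of divisorial and of
curve valuations respectively. The paper \cite{Sym} treats the reduction of $P^G$
to integer coefficients by a similar method. (For \cite{RMC,DM,Sym,GR} we refer
to the statements in the arXiv versions.) These proofs locate the dead ends,
rupture points and splitting points of the resolution graph, and solve recursions
for the generators of the semigroups of values. They then find the separation
points, and \cite{DM} recovers the action of $G$ case by case.

Here we prove Theorem~1 of \cite{DM} in full without these computations. The
series is encoded by a polynomial $D$ which is a telescoping sum over infinitely
near points. The sum of all its coefficients gives the representation of $G$. For
one valuation, the partial sums give the multiplicity sequence. For two
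valuations, the least slope of an exponent gives their contact.

Theorem~2 of \cite{DM}, on curves, is false as stated: Section~\ref{sec3}
contains a counterexample with $|G|=2$ and three smooth branches. We prove that
two collections with the same series are equivalent if and only if corresponding
branches have isotropy groups of the same order. This covers every pair of
collections for which the original assertion is true. The proof reduces curves to
divisors, using the fact that the largest entry of a Gram matrix lies on its
diagonal.

We rely on the product formula for $P^G$ from \cite{RMC} and on textbook facts
about blow-ups. Several ideas are borrowed, although the arguments are given in
full. Passing to one and two valuations, and removing branches one at a time by
means of a maximal exponent, come from \cite{FAOM,DM}. The inequality $w\ge0$ in
Step~3 below is a form of the monotonicity of ratios used there; for trivial $G$
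see also \cite[Proposition~1.10]{GR}. Step~4, which builds the homeomorphism one
blow-up at a time, is a version of \cite[Theorem~2.9]{Ark}.

We use the following notion from \cite{DM}. Two collections of branches $\{C_i\}$
and $\{C'_i\}$, $1\le i\le r$, are \emph{weakly equivalent} if a $G$-equivariant
germ of a homeomorphism $\psi$ of $(\C^2,0)$ satisfies $\psi(C_i)=a_iC'_i$ for
some $a_i\in G$. A divisorial valuation $\nu_i$ is represented by two curvettes
$L_{i1},L_{i2}$ of its divisor, and one requires $\psi(L_{ij})=a_iL'_{ij}$. The
curvettes are taken in general position: on the minimal equivariant resolution
they pass through smooth points of the exceptional divisor which are generic (see
Section~\ref{sec2}) and lie in distinct orbits. Any such choice will do. All
actions are linear and faithful. We allow the two collections to come with
different actions, which $\psi$ must then intertwine.

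\section{Equivariant Poincar\'e series}\label{sec2}

By a \emph{point} we mean the origin $o$ or a point infinitely near to it. Let
$E_p$ denote the curve created by blowing up $p$, and also its strict transforms.
A point $q$ has a \emph{chain} $o=p_0,p_1,\dots,p_n=q$, where $p_k$ appears when
$p_{k-1}$ is blown up. We call $n$ the \emph{level} of $q$ and put $q^-=p_{n-1}$.
The point $q$ is \emph{proximate} to $p$, written $q\to p$, if it lies on $E_p$.
A point $q\neq o$ is \emph{free} if it is proximate only to $q^-$. Otherwise it
is proximate to exactly one more point and is a \emph{satellite}. The group $G$
preserves these relations. So the isotropy groups satisfy $G_q\subset G_{q^-}$,
with equality for a satellite. By the points of $E_p$ we mean the points $x$ with
$x^-=p$.

Call $x\in E_p$ \emph{generic} if it is free and $G_x$ acts trivially on $E_p$.
All but finitely many points of $E_p$ are generic. They have the same isotropy
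group, and the other free points of $E_p$ have larger ones. A finite group of
automorphisms of $\mathbb P^1$ with a fixed point is a group of rotations. Hence:
\begin{itemize}
\item[$(*)$] For $p\ne o$ there is a coordinate on $E_p$ in which $G_p$ acts by
rotations and all points of $\C^*$ are generic. The point $\infty$ is a
satellite, and $0$ is a satellite if and only if $p$ is.
\end{itemize}

An \emph{equipped $G$-set} is a finite $G$-set with a character $\alpha_x$ of
$G_x$ at each element $x$, compatible with conjugation. The Grothendieck ring
$\wA$ of such sets is a free abelian group. Its basis consists of the orbits
$[G/H]_\alpha$, with $(H,\alpha)$ taken up to conjugation. Let
$\varepsilon:\wA\to\mathbb Z$ be the additive map equal to $1$ on this basis.

A \emph{curvette} at a free point $x\in E_p$ is the image in $\C^2$ of a smooth
$G_x$-invariant germ transversal to $E_p$ at $x$. It has an equation on which
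$G_x$ acts by a character $\alpha_x$, and we put $X_x=[G/G_x]_{\alpha_x}$. In
suitable coordinates at $x$ diagonalizing $G_x$, the equation is $u^mv$ times a
unit, where $E_p=\{u=0\}$ and $m$ depends only on $p$. So $X_x$ does not depend
on the curvette, and it is the same for all generic points of $E_p$.

For $q$ with chain $p_0,\dots,p_n$, put $h_k(q)=|G_{p_k}|$. Let $e_k(q)$ be the
multiplicity at $p_k$ of a curvette at a free point of $E_q$. We use the
following classical facts (see \cite{Casas}). When $p$ is blown up, a curve meets
$E_p$ with intersection number equal to its multiplicity at $p$, and the
intersection number of two curves drops by the product of their multiplicities.
In particular
\begin{equation}\label{prox}
e_n(q)=1,\qquad e_j(q)=\sum_{k:\,p_k\to p_j}e_k(q)\quad(j<n).
\end{equation}
Curvettes through distinct smooth points of an exceptional divisor, lying on
$E_p$ and $E_q$, have intersection number $m_{pq}=\sum e_k(p)e_k(q)$. The sum is
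over the levels at which the chains of $p$ and $q$ coincide (Noether's formula).
The matrix $(m_{pq})$ is the inverse of $(-E_p\cdot E_q)$.

Let the \emph{contact} $c(p,q)$ be the number of levels at which the two chains
have points in the same orbit. Summing Noether's formula over $G$ gives
\begin{equation}\label{noether}
\pr pq:=\sum_{a\in G}m_{ap,q}=\sum_{0\le k<c(p,q)}h_k(q)\,e_k(p)\,e_k(q).
\end{equation}
This is a Euclidean scalar product. Indeed, index coordinates by the orbits of
points, and assign to $q$ the vector whose non-zero coordinates are
$\sqrt{h_k(q)}\,e_k(q)$ at the orbits $Gp_k$. Points in different orbits have
different vectors, so
\begin{equation}\label{gram}
2\pr pq<\pr pp+\pr qq\qquad\text{if } Gp\ne Gq.
\end{equation}
Let $p$ have level $k\ge1$. Descending induction in \eqref{prox} gives
$e_j(p)\ge e_j(p^-)$ for $j<k$, with equality if $p$ is free. So, if $p$ is in
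the chain of $q$,
\begin{equation}\label{mono}
\pr pq-\pr{p^-}q\ge h_k(q)e_k(q),\qquad \pr pp-\pr{p^-}{p^-}\ge|G_p|,
\end{equation}
and both are equalities if $p$ is free.

Now consider either the divisorial valuations of $E_{q_1},\dots,E_{q_r}$, or the
valuations of branches $C_1,\dots,C_r$ lying in distinct orbits. A
\emph{resolution} is obtained by blowing up a finite non-empty $G$-invariant set
$\Gamma$ of points which contains the chains of its elements. In the first case
$\Gamma$ must contain the $q_i$. In the second case the total transform of
$GC=\bigcup_{a,i}aC_i$ must have normal crossings, and $q_i$ is defined by the
condition that the strict transform of $C_i$ meets $E_{q_i}$. We also write
$\Gamma$ for the dual tree. Let $\oE_p$ be $E_p$ without its intersections with
the other components and, in the second case, with the strict transform of $GC$.
Put
$$
\MM_p=(\pr p{q_1},\dots,\pr p{q_r}),\qquad
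s_p=\int_{\oE_p/G_p}X_x\,d\chi\in\wA.
$$
The integral is the sum of the values of $X_x$, each multiplied by the Euler
characteristic of the set on which it is taken.

The series $P^G(\ut)\in\wA[[t_1,\dots,t_r]]$ is defined in \cite{RMC} by an
integral over $\mathbb P\OO_{\C^2,0}/G$. We need only \cite[Theorem~1]{RMC}: for
any resolution,
$$
P^G(\ut)=\prod_{p\in\Gamma/G}\bigl(1-\ut^{\MM_p}\bigr)^{-s_p}.
$$
Here $s\mapsto(1-t)^{-s}=1+st+\cdots$ is a homomorphism from the additive group
of $\wA$ to the multiplicative group $1+t\wA[[t]]$. Put
$$
D(\ut)=\sum_{p\in\Gamma/G}s_p\,\ut^{\MM_p}.
$$
Then $P^G$ and $D$ determine each other: if $D\ne D'$, the quotient of the two
series is $1$ plus the lowest homogeneous part of $D-D'$ plus higher terms.

Let us first integrate $X_x$ over \emph{all} free points of $E_p$, modulo $G_p$.
For $p=o$ call the result $R$; note that $\varepsilon(R)=\chi(E_o/G)=2$. For
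$p\ne o$ use $(*)$. The set $\C^*$ contributes nothing, so the result is $0$ for
a satellite $p$. For a free $p$ it is $X_p$, because a curvette at the fixed
point $0\in E_p$ is also a curvette at $p$. In the divisorial case $\oE_p$ is
obtained by deleting those free points of $E_p$ which belong to $\Gamma$.
Therefore
\begin{equation}\label{tele}
D(\ut)=R\,\ut^{\MM_o}+\sum_{p\in\Gamma/G,\ p\text{ free}}
X_p\bigl(\ut^{\MM_p}-\ut^{\MM_{p^-}}\bigr).
\end{equation}
In this case, setting $t_i=1$ gives the polynomial of the collection without its
$i$th member, since $\Gamma$ is a resolution of that collection too.

In the case of curves, $C_i$ is a curvette at the point $x_i$ where it meets
$E_{q_i}$, and $G_{x_i}$ is the isotropy group $G_i$ of $C_i$. The class
$Y_i=X_{x_i}$ depends only on $C_i$. Let $D_{\rm div}$ be the polynomial of the
divisorial valuations of $E_{q_1},\dots,E_{q_r}$. Deleting the orbits of the
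$x_i$ gives
\begin{equation}\label{curves}
D(\ut)=D_{\rm div}(\ut)-\sum_{i=1}^rY_i\,\ut^{\MM_{q_i}}.
\end{equation}

\section{Topology of divisorial and curve valuations}\label{sec3}

\begin{theorem}\label{thm1}
If two collections of divisorial valuations have the same series $P^G(\ut)$, then
the two representations of $G$ on $\C^2$ are isomorphic and the collections are
weakly equivalent.
\end{theorem}

\begin{proof}
\emph{Step 1: the representation.} By \eqref{tele}, $D(1,\dots,1)=R$. For
$a\in G$ consider the additive map which sends an equipped $G$-set to
$\sum_{ax=x}\alpha_x(a)$. It sends $R$ to the integral of $\alpha_x(a)$ over the
fixed locus of $a$ in $E_o$. Lines are curvettes at the points of $E_o$. So this
integral is the trace of $a$ on linear forms: either two fixed points give the
two eigenvalues, or $a$ is scalar and $\chi(E_o)=2$. Thus $D$ determines the
representation, and we may assume that the two actions coincide.

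\smallskip
\emph{Step 2: one valuation.} Let $q$ be one of the $q_i$, with chain
$p_0,\dots,p_n$, and set the other variables equal to $1$. We recover $n$, the
proximities in the chain, the numbers $e_k=e_k(q)$ and $h_k=h_k(q)$, and the
classes $X_{p_k}$ of the free points.

By \eqref{mono} the numbers $\mu_k=\pr{p_k}q$ increase strictly. Let $S(m)$ be
the sum of the coefficients of $D(t)$ in degrees greater than $m$. By
\eqref{tele},
$$
S(m)=\begin{cases}
R&\text{if } m<\mu_0,\\
X_{p_k}&\text{if }\mu_{k-1}\le m<\mu_k\text{ and $p_k$ is free},\\
0&\text{otherwise.}
\end{cases}
$$
Since $\varepsilon(R)=2$, the least $m$ with $S(m)\ne R$ is $\mu_0=|G|e_0$. This
gives $e_0$.

Suppose that the data are known for $p_0,\dots,p_{k-1}$. Then $\mu_{k-1}$ is
known by \eqref{prox} and \eqref{noether}. Blow up these points. A curvette $L$
at a free point of $E_q$ now meets $E_{p_j}$, $j<k$, with the known intersection
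number
$$
d_j=e_j-\sum_{l<k,\ p_l\to p_j}e_l .
$$

If $d_j>0$ for some $j<k-1$, then $p_k$ exists and is the satellite
$E_{p_j}\cap E_{p_{k-1}}$. We have $h_k=h_{k-1}$. Also $e_k=\min(d_j,e_{k-1})$,
since a branch is tangent to at most one of two transversal curves.

Otherwise either the chain has ended and $S(\mu_{k-1})=0$, or $p_k$ is free and
$S(\mu_{k-1})=X_{p_k}$, which gives $h_k$. In the latter case let $\mu$ be the
least integer greater than $\mu_{k-1}$ with $S(\mu)=0$. We have $e_k\le e_{k-1}$
and, by \eqref{mono}, $\mu\ge\mu_k=\mu_{k-1}+h_ke_k$. If $e_k<e_{k-1}$, then $L$
still meets $E_{p_{k-1}}$ after $p_k$ is blown up. Then $p_{k+1}$ is a satellite
and $\mu=\mu_k$. So in all cases
$$
e_k=\min\bigl(e_{k-1},\,(\mu-\mu_{k-1})/h_k\bigr).
$$

\smallskip
\emph{Step 3: two valuations.} Keep two variables, say $t_1$ and $t_2$. We claim
that
\begin{equation}\label{slope}
\lambda:=\frac{\pr{q_1}{q_2}}{\pr{q_1}{q_1}}
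=\min\Bigl\{\frac{M_2}{M_1}:\ t_1^{M_1}t_2^{M_2}\text{ occurs in }D\Bigr\}.
\end{equation}
The function $w(p)=\pr p{q_2}-\lambda\pr p{q_1}$ on $\Gamma$ is $G$-invariant and
vanishes on $Gq_1$. Let $B$ be a connected component of $\Gamma\setminus Gq_1$.
For $b\in B$,
$$
\sum_{p\in B}w(p)\,E_p\cdot E_b=\sum_{p\in\Gamma}w(p)\,E_p\cdot E_b
=-\#\{a\in G: aq_2=b\}.
$$
The intersection matrix of $B$ is negative definite and $B$ is connected, so all
entries of the inverse matrix are negative. Hence $w>0$ on $B$ if $B$ meets
$Gq_2$, and $w=0$ on $B$ otherwise. In particular no exponent of $D$ has slope
less than $\lambda$.

The quotient $\Gamma/G$ is a tree, since $G$ fixes the vertex $o$. We have just
seen that the zero set $Z$ of $w$ in it is the whole tree or the complement of
one component of $(\Gamma/G)\setminus\{Gq_1\}$. So $Z$ is a subtree with at most
one outgoing edge. As $E_p/G_p$ is a sphere, $\varepsilon(s_p)$ is $2$ minus the
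valency of $p$ in $\Gamma/G$. Thus
$$
\sum_{p\in Z}\varepsilon(s_p)\ge 2|Z|-2(|Z|-1)-1=1 .
$$
The terms of slope $\lambda$ therefore do not all cancel, which proves
\eqref{slope}.

By Step~2 we know $\pr{q_1}{q_1}$, and hence $\pr{q_1}{q_2}$. The summands in
\eqref{noether} are positive and known, so their number $c(q_1,q_2)$ is
determined.

\smallskip
\emph{Step 4: the homeomorphism.} We may translate each $q_i$, together with its
curvettes, by an element of $G$. Doing so successively, arrange that the union
$T$ of their chains meets each orbit at most once. Do the same for the second
collection. The chains of $q_i$ and $q_j$ now share exactly $c(q_i,q_j)$ points.
By Steps~2 and~3 there is a bijection $T\to T'$, $p\mapsto p'$, which takes $q_i$
to $q'_i$ and preserves chains, proximity and the classes $X_p$.

If $p\in T$ is a non-generic point of $E_o$, then $G_p$ is not scalar, and its
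two invariant lines have different characters. So $X_p=X_{p'}$ implies
$p'\in Gp$. Translating the chains through $p'$, we may assume that $p'=p$.
Finally, add to $T$ and $T'$ the generic points at which the curvettes are taken,
and extend the bijection to them. It remains to prove the following.
\begin{itemize}
\item[$(**)$] Given one curvette at each maximal point of $T$ and of $T'$, there
is an equivariant homeomorphism taking the curvette at $p$ to the curvette at
$p'$, for all such $p$.
\end{itemize}

We use one local operation. At a smooth point $z$ of the exceptional divisor of
an equivariant modification, take coordinates $(u,v)$ diagonalizing $G_z$ in
which the divisor is $\{u=0\}$. Let $\varphi(u)\partial_v$ be a $G_z$-invariant
holomorphic vector field. Multiply it by an invariant cut-off function with small
support, spread it over the orbit $Gz$, and take the time-one flow. This
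\emph{shift} is an equivariant diffeomorphism preserving each exceptional
component. If $\varphi(0)$ is small, it equals $(u,v)\mapsto(u,v+\varphi(u))$
near $z$. At a generic point $\varphi$ may be any small constant. The space of
tuples of generic points of one component, lying in distinct orbits, is
connected. So any such tuple is carried to any other of the same length by a
composition of shifts which is holomorphic near the tuple.

Blow up the orbits of the non-maximal points of $T$ one at a time, in order of
level, and do the same for $T'$. Starting from the identity, we maintain an
equivariant diffeomorphism $\psi$ between the two surfaces with two properties.
It takes each $E_p$ already created to $E_{p'}$. It takes each $y\in T$ which is
a point of the current surface to $y'$, and is holomorphic near $y$.

When $Gp$ and $Gp'$ are blown up, $\psi$ lifts, and the lift is holomorphic near
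$E_p$. Let $y\in T$ with $y^-=p$. If $y$ is a satellite, then $\psi(y)=y'$
because proximity is preserved. If $y$ is free, then either $|G_y|=|G_{y'}|$, or
$y$ and $y'$ are added generic points. So the free points $\psi(y)$ and $y'$ of
$E_{p'}$ are both generic or both non-generic. If they are non-generic, they
coincide: by $(*)$ for $p\ne o$, and by our normalization for $p=o$. The generic
points $\psi(y)$ are moved to the points $y'$ by shifts supported away from the
other points of $T'$ on the surface. This restores both properties.

At the end, $\psi$ takes the strict transform of the curvette at a maximal point
$p$ to an invariant graph $v=\varphi_1(u)$ at $p'$. The curvette at $p'$ is an
invariant graph $v=\varphi_2(u)$. The shift with $\varphi=\varphi_2-\varphi_1$
takes the first germ to the second. Contracting the exceptional divisors gives
the homeomorphism in $(**)$.
\end{proof}

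Call a collection of branches \emph{admissible} if they lie in distinct orbits
and none of them is a smooth curve invariant under a non-scalar element of $G$.
This is the hypothesis of \cite[Theorem~2]{DM}. It does not suffice.

\begin{example}
Let $G=\{\pm1\}$ act by scalars, and consider the admissible collections
$$
\begin{array}{lll}
C_1=\{y=0\},&C_2=\{y=x^2\},&C_3=\{y=x^4\},\\[2pt]
C'_1=\{y=x^2\},&C'_2=\{y=0\},&C'_3=\{y=x^2+x^6\}.
\end{array}
$$
Let $p_k$ and $z_k$ be the points of level $k$ on $\{y=0\}$ and on $\{y=x^2\}$.
The $p_k$ are fixed by $G$, while $z_k$ has trivial isotropy group for $k\ge2$.
The first collection is resolved by $p_0,\dots,p_3$, with
$(q_1,q_2,q_3)=(p_3,p_1,p_3)$. The second is resolved by $p_0,p_1$ and the orbits
of $z_2,\dots,z_5$, with $(q'_1,q'_2,q'_3)=(z_5,p_1,z_5)$.

In both cases $\oE_{p_0}=\C$ with the trivial action, and
$\oE_{p_1}=\C^*\setminus\{\pm1\}$ with a free action. In the first case
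$\oE_{p_3}=\C^*\setminus\{\pm1\}$ with a free action. In the second $\oE_{z_5}$
is a sphere with three punctures. The other components contribute nothing. By
\eqref{noether}, $\pr{p_3}{p_3}=2+2+2+2$ and $\pr{z_5}{z_5}=2+2+1+1+1+1$. So both
collections have
$$
D=[G/G]_{\rm sign}\,t_1^2t_2^2t_3^2
-[G/\{1\}]\,\bigl(t_1^4t_2^4t_3^4+t_1^8t_2^4t_3^8\bigr).
$$
They are not weakly equivalent, since $C_1$ is $G$-invariant and $C'_1$ is not.
Renumbering does not help: $C'_1\cdot C'_3=6$, whereas any two branches of $GC$
have intersection number $2$ or $4$. Thus $GC$ and $GC'$ differ even in their
ordinary topological type, so the example also contradicts
\cite[Theorem~2]{Sym}.
\end{example}

The induction in \cite{DM} removes a branch $C_i$ by a projection formula which
involves $[G/G_i]$. The example shows that the series does not determine this
class. It is enough to supply its cardinality.

\begin{theorem}\label{thm2}
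Let $\{C_i\}$ and $\{C'_i\}$ be admissible collections with the same series
$P^G(\ut)$. If both actions of $G$ are scalar, assume that they coincide. Then
the collections are weakly equivalent if and only if $|G_i|=|G'_i|$ for all $i$.
In that case the two representations are isomorphic.
\end{theorem}

\begin{proof}
An equivariant homeomorphism preserves isotropy groups, so the condition is
necessary. Assume that it holds. We first recover the classes $Y_i$ and the
numbers
$$
I_{ij}=\sum_{a\in G}aC_i\cdot C_j=\pr{q_i}{q_j},\qquad i\ne j,
$$
which do not depend on the resolution. By induction on $r$, it is enough to find
one index $i$ together with $Y_i$ and $\MM_{q_i}$. Indeed, by \eqref{curves},
setting $t_i=1$ in $D+Y_i\ut^{\MM_{q_i}}$ gives the polynomial of the remaining
branches.

Take the minimal resolution $\Gamma$: after $o$, blow up only the points where
the total transform of $GC$ does not have normal crossings. Let
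$N=\max_{p\in\Gamma}\pr pp$, and let $p$ be any point where it is attained. By
\eqref{mono}, $p$ is maximal in $\Gamma$, so the set $A=\{i:q_i\in Gp\}$ is not
empty. By \eqref{gram}, $\pr b{q_i}\le N$ for all $b\in\Gamma$, with equality if
and only if $b\in Gq_i$ and $\pr bb=N$. Hence the entries of $\MM_p$ equal to $N$
are those indexed by $A$, and the coefficient of $\ut^{\MM_p}$ in $D$ is exactly
$s_p$.

Set aside the case where $\Gamma=\{o\}$ and the action is scalar. We claim that
some branch of $GC$ meets $E_p$ at a generic point, and that the generic part of
$\oE_p$ is a sphere with at least three punctures. If $p\ne o$, then by
minimality $E_p$ meets the rest of the total transform in at least three points.
By $(*)$ one of them is generic, and it lies on a branch because $p$ is maximal.
If $p=o$, all branches are smooth, so by admissibility they meet $E_o$ at generic
points. The fixed points of a non-scalar element give two more punctures.

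The generic part of $\oE_p$ is an unramified covering of its quotient by $G_p$,
so this quotient has negative Euler characteristic. The finitely many other
points of $\oE_p$ have larger isotropy groups. Thus exactly one basis element $Y$
has a negative coefficient in $s_p$, namely the class of the generic points. In
particular $s_p\ne0$, and $N$ is the largest entry of any exponent of $D$. This
gives the following rule. Take an exponent $\MM$ of $D$ containing the largest
entry $N$. Among the indices $i$ with $M_i=N$, take one with the least $|G_i|$.
Then $\MM_{q_i}=\MM$, the point $x_i$ is generic, and $Y_i$ is the only basis
element occurring negatively in the coefficient of $\ut^{\MM}$.

The case set aside can be recognized from the data. It occurs exactly when no
exponent of $D$ has an entry greater than $|G|$ (that is, $\Gamma=\{o\}$) and all
$|G_i|$ equal $|G|$. Then both actions are scalar and so coincide. The action
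gives $Y_i$, the class of any point of $E_o$, and $\MM_{q_i}=(|G|,\dots,|G|)$.
This completes the induction: $Y_i=Y'_i$ and $I_{ij}=I'_{ij}$.

Now follow the points $q$ of $C_i$ which lie outside the minimal resolution. They
are free, $G_q=G_i$, and $C_i$ is a curvette at each of them. The number $\pr qq$
is divisible by $|G_i|$ by \eqref{noether}, and grows in steps of $|G_i|$ by
\eqref{mono}. So, for a large multiple $K$ of $|G|$, we can choose such points
$q_i$ on $C_i$ and $q'_i$ on $C'_i$ with $\pr{q_i}{q_i}=\pr{q'_i}{q'_i}=K$. Use
the resolutions formed by the orbits of their chains. For both collections
$\MM_{q_i}$ has the entry $K$ in place $i$ and $I_{ij}$ in place $j\neq i$. By
\eqref{curves}, the divisorial collections $\{E_{q_i}\}$ and $\{E_{q'_i}\}$ have
the same polynomial.

The proof of Theorem~\ref{thm1} now applies to them, and gives the isomorphism of
the representations. In Step~4 we add no points to $T$ and $T'$. Their maximal
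points are then the $q_i$ and the $q'_i$, at which $C_i$ and $C'_i$ are
curvettes, and $(**)$ gives the required homeomorphism.
\end{proof}

\begin{remark}
By \eqref{tele} and \eqref{curves}, the virtual $G$-set $D(1,\dots,1)$ has
$2-\sum_i|G/G_i|$ elements. So the condition on the orders holds automatically if
$r=1$, if all the $G_i$ are trivial, or if all of them equal $G$. The proviso on
scalar actions is empty when the action is fixed in advance, as in the definition
of weak equivalence in \cite{DM}. It is needed to recover the representation,
since the two coordinate axes have $P^G=1$ for every scalar action.
\end{remark}

\end{document}
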